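\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RHom}{\mathbb{R}\underline{Hom}}
\newcommand{\Hd}{\underline{Hom}^{dual}}

\begin{document}

\title{\textbf{Duals of smooth dg-algebras\\ and compact generation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine whether the dual of a smooth dg-algebra, taken among dualizable
categories, is generated by its finite dimensional modules.

For a dg-algebra $A$ over a field $k$, this dual is Efimov's internal Hom
$\Hd(D(A^{op}),D(k))$. Its compact objects are the $A$-dg-modules with finite
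dimensional cohomology. We prove that they generate when $A$ is smooth and
connective. Our main theorem says that they do not in general: over any field
there is a dg-algebra of finite type whose dual is non-zero and has no non-zero
compact object. The proof rests on a self-similar persistence module $V$, whose
transition maps have finite rank, which fits in an exact sequence
$0\rightarrow V\rightarrow V^{3}\rightarrow V\rightarrow 0$. We deduce that a
fiber product of smooth and proper categories, computed among dualizable
categories, can be non-zero without having any non-zero compact object.

\vskip .5cm
\begin{center} \textbf{R\'esum\'e} \end{center}

Le dual d'une dg-alg\`ebre $A$ sur un corps $k$ est le Hom interne d'Efimov
$\Hd(D(A^{op}),D(k))$. Ses objets compacts sont les $A$-dg-modules \`a
cohomologie de dimension finie. Nous montrons qu'ils l'engendrent lorsque $A$
est lisse et connective. En revanche, nous construisons sur tout corps une
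dg-alg\`ebre de type fini dont le dual est non nul et ne poss\`ede aucun objet
compact non nul. Le m\^eme ph\'enom\`ene se produit pour un produit fibr\'e de
cat\'egories propres et lisses, calcul\'e parmi les cat\'egories dualisables.
\end{abstract}

\medskip

\tableofcontents

\bigskip

\section*{Introduction}

This work compares two notions of dual for a dg-algebra $A$ over a field $k$.
The first is the dg-category of its finite dimensional modules. The second,
which contains the first, comes from the theory of dualizable categories. The
two agree when $A$ is smooth and proper, and we wish to know whether smoothness
alone is enough.

\bigskip

\begin{center} \textit{The two duals of a dg-algebra} \end{center}

An $A$-dg-module is \emph{pseudo-perfect} if its total cohomology is finite
dimensional. These modules form the internal Hom from $Perf(A^{op})$ to
$Perf(k)$ in the Morita theory of small dg-categories. They are also the
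$k$-points of the moduli stack of To\"en and Vaqui\'e \cite{tv}.

Passing to ind-objects embeds this Morita theory into the theory of
\emph{dualizable categories}, to which Efimov has extended $K$-theory and the
other localizing invariants \cite{ef1}. The larger theory has internal Hom's of
its own (see \cite{ef1,ef2,ra}), and we call
$$A^{\diamond}:=\Hd(D(A^{op}),D(k))$$
the \emph{dual} of $A$. The compact objects of $A^{\diamond}$ are the
pseudo-perfect modules. The two duals therefore carry the same information
precisely when $A^{\diamond}$ is compactly generated.

Internal Hom's with a proper source need not be compactly generated. This is
what makes them useful in \cite{ef2}, where they give a version of the nuclear
modules of Clausen and Scholze on a formal scheme. For a smooth source one
might expect the opposite. In this case $A^{\diamond}$ is a full sub-category
of $D(A)$, and for $A=k[x]$ it is the category of complexes with torsion
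cohomology. We are led to the following problem.

\begin{quote}
\emph{Let $A$ be a smooth dg-algebra, or even a dg-algebra of finite type. Is
$A^{\diamond}$ compactly generated?}
\end{quote}

In concrete terms, $A^{\diamond}$ is generated by the colimits of the diagrams
of dg-modules $(M_{t})_{t\in \mathbb{Q}}$ in which every map
$M_{s}\rightarrow M_{t}$, for $s<t$, has finite rank on cohomology. The problem
is whether such colimits can be built from finite dimensional modules. It is a
derived form of the fundamental theorem of coalgebras.

\bigskip

\begin{center} \textit{The results} \end{center}

The answer is positive for all smooth associative algebras, and more generally
in the connective case.

\begin{thm}{(Theorem \ref{tconn})}\label{ti1}
Let $A$ be a smooth dg-algebra with $H^{i}(A)=0$ for $i>0$. Then $A^{\diamond}$
is compactly generated.
\end{thm}

Our main theorem shows that it is negative in general, and that the
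pseudo-perfect modules can miss the whole of $A^{\diamond}$.

\begin{thm}{(Theorem \ref{tmain})}\label{ti2}
Over any field there exists a dg-algebra $A$, obtained from $k$ by attaching
finitely many cells, such that every pseudo-perfect $A$-dg-module is zero and
$A^{\diamond}$ is non-zero.
\end{thm}

A module over this dg-algebra is a complex $V$ together with an exact triangle
$V\rightarrow V^{3}\rightarrow V$. Counting dimensions excludes the finite
dimensional ones. Ranks of transition maps behave differently, because their
sub-additivity in an exact triangle holds only after cutting the interval of
indices in two. We exploit this loss by cutting all the dyadic intervals at
once.

The same example gives a statement involving only the simplest smooth and
proper categories.

\begin{cor}{(Corollary \ref{clim})}\label{ci}
Among dualizable categories, the fiber product of the functors
$$D(k)\longrightarrow D(k)^{3}\longleftarrow Fun(\Delta^{1},D(k))$$
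given by $V\mapsto (V,V^{3},V)$ and
$(f:X\rightarrow Y)\mapsto (X,Y,Cone(f))$ is non-zero and has no non-zero
compact object.
\end{cor}

We also show that the dg-algebra of theorem \ref{ti2} has a trivial moduli
stack of pseudo-perfect modules, and that it can be replaced by a smooth
Calabi--Yau dg-algebra of any dimension.

\bigskip

\begin{center} \textit{Related works} \end{center}

The problem above arises from the constructions of \cite{ef1,ef2}. We do not
know of a place where it is stated as a conjecture. We claim no originality for
the description of $A^{\diamond}$ in proposition \ref{pdual}, which follows
from the methods of these papers and from Krause's description of smashing
sub-categories by ideals of morphisms \cite{kr}.

The closest earlier results are Keller's smashing sub-category without non-zero
compact objects \cite{ke1}, and Frolov's smooth dualizable category which is
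not compactly generated \cite{fr}. Our category is also a smashing sub-category
of some $D(A)$. The additional constraints here are that $A$ is of finite type
and that the forgetful functor from the sub-category to $D(k)$ is strongly
continuous. By theorem \ref{ti1}, no smooth algebra concentrated in degree zero
can replace $A$ in theorem \ref{ti2}.

Diagrams of vector spaces with finite rank transition maps are the
\emph{q-tame persistence modules} of Chazal, de Silva, Glisse and Oudot
\cite{csgo}. The definition of our dg-algebra is modelled on Leavitt's rings
without invariant basis number \cite{le}, with an exact triangle in place of an
isomorphism, and it uses Drinfeld's way of contracting an object \cite{dr}. The
construction of the module is a variant of the Eilenberg swindle.

We do not compute the localizing invariants of the category $A^{\diamond}$ of
theorem \ref{ti2}. In particular, we do not know whether the $K$-theories of
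the two duals of a smooth dg-algebra can differ.

\bigskip

\textbf{Conventions:} We fix a field $k$. Dg-algebras are unital, and complexes
are cohomologically indexed. We write $D(A)$ for the $\infty$-category of left
$A$-dg-modules and $u:D(A)\rightarrow D(k)$ for the forgetful functor. Limits
and colimits in $D(A)$ are homotopical ones. From \S 2 on, the categories
denoted by $\E$ are $k$-linear, stable and presentable. A $k$-linear functor
between two of them is \emph{continuous} if it preserves colimits, and
\emph{strongly continuous} if in addition its right adjoint is continuous. The
sub-category \emph{generated} by a family of objects is the smallest full
stable sub-category which contains them and is closed under colimits.

\section{The case of an abelian category of modules}

We first recall what happens for ordinary modules, in order to locate the
difficulty. Nothing in this section is needed for the proofs.

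Let $B$ be an associative $k$-algebra. Let $(M_{t})_{t\in \mathbb{Q}}$ be a
diagram of $B$-modules whose transition maps have finite rank. The image
$I_{n}$ of $M_{n}\rightarrow M_{n+1}$ is a finite dimensional $B$-module, and
$$Colim_{t}M_{t}\simeq Colim_{n}I_{n}.$$
The colimit is therefore locally finite, that is, a comodule over the finite
dual coalgebra of $B$ (see \cite{sw}). In particular it vanishes if $B$ has no
non-zero finite dimensional module.

This applies to the Leavitt algebra whose modules are the vector spaces $V$
with an isomorphism $V^{2}\simeq V^{3}$. Such an isomorphism is inherited by
the image of a morphism. An exact sequence
$$0\longrightarrow V\longrightarrow V^{3}\longrightarrow V\longrightarrow 0$$
also forces $V$ to be zero or infinite dimensional, but exactness is not
inherited by images. We will encode exactness by a dg-algebra with generators
of both positive and negative degrees.

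\section{Preliminaries}

The first paragraph collects what we need on dualizable categories. The next
two identify $A^{\diamond}$, for $A$ smooth, with a sub-category of $D(A)$.

\subsection{Dualizable categories}

A category $\E$ is \emph{dualizable} if it is a retract, by continuous
functors, of a compactly generated category. Dualizable categories and strongly
continuous functors form an $\infty$-category $Cat^{dual}_{k}$. We use the
following two results (see \cite[\S 1]{ef1} and \cite{ra}).

\begin{enumerate}
\item[(D1)] The $\infty$-category $Cat^{dual}_{k}$ has all limits. It is
symmetric monoidal for the tensor product of presentable categories over
$D(k)$, and it has internal Hom's, denoted by $\Hd$.

\item[(D2)] A dualizable category $\E$ is generated by the colimits of the
diagrams $X:(\mathbb{Q},\leq)\rightarrow \E$ in which $X_{s}\rightarrow X_{t}$
is a compact morphism for all $s<t$.
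\end{enumerate}

We need only one property of a compact morphism $X\rightarrow Y$: its composite
with any morphism $Y\rightarrow \oplus_{i}Z_{i}$ factors through a finite
sub-sum. By adjunction, strongly continuous functors preserve this property. In
$D(k)$ it implies that the morphism has finite rank on total cohomology, as one
sees by decomposing $Y$ into shifts of $k$.

\begin{df}\label{ddual}
The \emph{dual} of a dg-algebra $A$ is $A^{\diamond}:=\Hd(D(A^{op}),D(k))$.
\end{df}

Let us spell out its universal property. A continuous functor
$G:\E\otimes D(A^{op})\rightarrow D(k)$ is the same thing as a continuous
functor $F:\E\rightarrow D(A)$. Consider the functor
$j:\E\rightarrow \E\otimes D(A^{op})$ given by tensoring with the free module
of rank one. We have $Gj\simeq uF$, and the right adjoint of $j$ is continuous
and conservative. Hence $G$ is strongly continuous if and only if $uF$ is. Thus
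$A^{\diamond}$ represents on $Cat^{dual}_{k}$ the functor
\begin{equation}\label{euniv}
\E\longmapsto \{F:\E\rightarrow D(A) \textrm{ continuous, with } uF
\textrm{ strongly continuous}\}.
\end{equation}
Taking $\E=D(k)$, we find that the compact objects of $A^{\diamond}$ are the
pseudo-perfect $A$-dg-modules.

\subsection{Morphisms of finite rank}

A dg-algebra $A$ is \emph{smooth} if it is perfect as an
$A\otimes A^{op}$-dg-module. It is a \emph{finite cell} dg-algebra if it is
free, as a graded algebra, on a finite ordered set of generators, the
differential of each generator involving only the preceding ones. A finite cell
dg-algebra is of finite type in the sense of \cite[Def. 2.4]{tv}, and is
therefore smooth by \cite[Prop. 2.14]{tv}.

The \emph{rank} of a morphism $f$ in $D(A)$ is the rank of the linear map
$H^{*}(f)$. Since $k$ is a field, $f$ has finite rank if and only if $u(f)$
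factors through a perfect complex, and it has rank zero if and only if
$u(f)=0$.

We will use twice the following standard observation.

\begin{lem}\label{ltri}
In a triangulated category, consider exact triangles
$X_{i}\rightarrow Y_{i}\rightarrow Z_{i}$ for $i=0,1,2$, with morphisms of
triangles from each one to the next. If $Z_{0}\rightarrow Z_{1}$ and
$X_{1}\rightarrow X_{2}$ are zero, then so is $Y_{0}\rightarrow Y_{2}$.
\end{lem}

\textit{Proof:} The morphism $Y_{0}\rightarrow Y_{1}$ factors through $X_{1}$,
and $X_{1}\rightarrow Y_{2}$ is zero. \hfill $\Box$ \\

Recall also that a morphism becomes zero in a Verdier quotient if and only if
it factors through an object of the thick sub-category which is killed.

Over a smooth dg-algebra, pseudo-perfect modules are perfect by
\cite[Lem. 2.8]{tv}. The argument given there extends from objects to morphisms
as follows.

\begin{lem}\label{lsmooth}
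Let $A$ be smooth. There is an integer $d\geq 1$ with the following properties.
\begin{enumerate}
\item A composite of $d$ morphisms of finite rank in $D(A)$ factors through a
perfect $A$-dg-module.
\item A composite of $d$ morphisms of rank zero in $D(A)$ is zero.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ Consider the bimodules $P$ for which there is an integer
$d_{P}$ such that $P\otimes^{\mathbb{L}}_{A}f$ is zero in $D(A)/Perf(A)$
whenever $f$ is a composite of $d_{P}$ morphisms of finite rank. This class is
closed under shifts and retracts. By lemma \ref{ltri} it is closed under
extensions, the integers being added. It contains $A\otimes A$, with $d_{P}=1$,
because $(A\otimes A)\otimes^{\mathbb{L}}_{A}f\simeq A\otimes u(f)$. By
smoothness it contains the diagonal bimodule $A$.

$(2)$ The same argument applies with $D(A)$ in place of $D(A)/Perf(A)$. We take
for $d$ the larger of the two integers obtained. \hfill $\Box$ \\

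\subsection{Tame diagrams and the dual}

\begin{df}\label{dtame}
A \emph{tame diagram} in $D(A)$ is a functor $M:I\rightarrow D(A)$, where $I$
is an ordered set isomorphic to $\mathbb{Q}$, such that
$M_{s}\rightarrow M_{t}$ has finite rank for all $s<t$. We denote by
$\N(A)\subset D(A)$ the sub-category generated by the colimits of tame
diagrams.
\end{df}

A pseudo-perfect module defines a constant tame diagram, and so belongs to
$\N(A)$.

\begin{prop}\label{pdual}
If $A$ is smooth, then $\N(A)$ is dualizable and its inclusion into $D(A)$
induces an equivalence $\N(A)\simeq A^{\diamond}$.
\end{prop}

\textit{Proof:} We write $\N=\N(A)$, and we proceed in four steps. \\

$(1)$ \emph{The generators.} Let $X$ be the colimit of a tame diagram $M$
indexed by $\mathbb{Q}$. For $n\in \mathbb{N}$ put $X_{n}:=Colim_{t<n}M_{t}$.
Then $X_{n}$ belongs to $\N$, and $X\simeq Colim_{n}X_{n}$. The morphism
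$X_{n}\rightarrow X_{n+1}$ factors through $M_{n}\rightarrow M_{n+1/2}$, which
is a composite of arbitrarily many morphisms of finite rank. It therefore has
finite rank, and by lemma \ref{lsmooth} it factors through a perfect module. In
particular $X$ is a sequential colimit of perfect modules. Hence $\N$ has a set
of generators and is presentable.

For a family $Y=(Y_{i})$ in $D(A)$ and a family $W=(W_{i})$ in $D(k)$, we set
$$\Phi_{Y}(-):=Cone\bigl(\oplus_{i}\RHom_{A}(-,Y_{i})\longrightarrow
\RHom_{A}(-,\oplus_{i}Y_{i})\bigr),$$
$$\Psi_{W}(-):=Cone\bigl(\oplus_{i}\RHom_{k}(-,W_{i})\longrightarrow
\RHom_{k}(-,\oplus_{i}W_{i})\bigr).$$
These functors vanish on the perfect objects of $D(A)$ and of $D(k)$
respectively. The two towers below thus have zero transition maps, and
\begin{equation}\label{evan}
Lim_{n}\Phi_{Y}(X_{n})\simeq 0, \qquad Lim_{n}\Psi_{W}(uX_{n})\simeq 0.
\end{equation}

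$(2)$ \emph{The category $\N$ is dualizable.} Suppose that all the $Y_{i}$ lie
in the right orthogonal $\N^{\perp}$. Then
$\Phi_{Y}(X_{n})\simeq \RHom_{A}(X_{n},\oplus_{i}Y_{i})$, and (\ref{evan})
gives $\RHom_{A}(X,\oplus_{i}Y_{i})\simeq 0$. So $\N^{\perp}$ is closed under
direct sums, which means that the right adjoint of the inclusion
$\N\subset D(A)$ is continuous. This exhibits $\N$ as a retract of $D(A)$. \\

$(3)$ \emph{The functor $u:\N\rightarrow D(k)$ is strongly continuous.} Let
$R:D(k)\rightarrow \N$ be its right adjoint. Given a family $W$, put
$Y_{i}:=R(W_{i})$, and let $Z\in \N$ be the cone of
$\oplus_{i}Y_{i}\rightarrow R(\oplus_{i}W_{i})$. By adjunction there are exact
triangles, functorial in $n$,
$$\Phi_{Y}(X_{n})\longrightarrow \Psi_{W}(uX_{n})\longrightarrow
\RHom_{A}(X_{n},Z).$$
By (\ref{evan}) we get $\RHom_{A}(X,Z)\simeq 0$ for every generator $X$. Hence
$Z\simeq 0$, and $R$ is continuous. \\

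$(4)$ \emph{The universal property.} Let $\E$ be dualizable. By $(3)$, a
strongly continuous functor $\E\rightarrow \N$ gives an object of
(\ref{euniv}). As $\N$ is a full sub-category of $D(A)$, it remains to see that
every object $F$ of (\ref{euniv}) arises in this way.

Since $uF$ is strongly continuous, $F$ sends the diagrams of (D2) to tame
diagrams. Therefore $F$ takes its values in $\N$. Next, the bimodules $P$ for
which $P\otimes^{\mathbb{L}}_{A}F(-)$ is strongly continuous form a thick
sub-category, because passing to right adjoints is exact. This sub-category
contains $A\otimes A$, since both $uF$ and $A\otimes -:D(k)\rightarrow D(A)$
are strongly continuous. By smoothness it contains $A$, so that
$F:\E\rightarrow D(A)$ is strongly continuous. The right adjoint of
$\E\rightarrow \N$ is the restriction of that of $F$, and is thus continuous as
well. \hfill $\Box$ \\

\section{Compact generation of the dual}

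We now prove the two theorems of the introduction. The first paragraph treats
the connective case. The next two construct the dg-algebra and the tame diagram
of the counter-example, and the last one draws some consequences.

\subsection{The connective case}

\begin{thm}\label{tconn}
Let $A$ be a smooth dg-algebra with $H^{i}(A)=0$ for $i>0$. Then every
transition map $M_{s}\rightarrow M_{t}$, $s<t$, of a tame diagram factors
through a pseudo-perfect module, and $A^{\diamond}$ is compactly generated.
\end{thm}

\textit{Proof:} Let $\mathcal{Q}$ be the Verdier quotient of $D(A)$ by the
pseudo-perfect modules. We call a diagram $\mathbb{Q}\rightarrow D(A)$
\emph{null} if its transition maps, for all $s<t$, are zero in $\mathcal{Q}$.
As $\mathbb{Q}$ is densely ordered, lemma \ref{ltri} shows that null diagrams
are closed under extensions. We must prove that a tame diagram $M$ is null.

The category $D(A)$ has its standard t-structure, whose heart is the category
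of $H^{0}(A)$-modules. Each diagram $H^{j}(M)$ is null, because its transition
maps factor through their images, which are finite dimensional. It follows that
$\tau^{[p,q]}M$ is null for all integers $p\leq q$.

Fix $s<t$. Let $d$ be as in lemma \ref{lsmooth}, and choose a subdivision
$$s=t_{0}<t_{1}<\dots<t_{2d+1}=t.$$
The maps $M_{t_{i}}\rightarrow M_{t_{i+1}}$ have finite rank, so there are
$p\leq q$ such that all of them vanish on $H^{j}$ for $j\notin [p,q]$. Consider
the three morphisms
$$\tau^{>q}M_{t_{0}}\rightarrow \tau^{>q}M_{t_{d}}, \qquad
\tau^{[p,q]}M_{t_{d}}\rightarrow \tau^{[p,q]}M_{t_{d+1}}, \qquad
\tau^{<p}M_{t_{d+1}}\rightarrow \tau^{<p}M_{t_{2d+1}}.$$
The first and the third are zero by lemma \ref{lsmooth} $(2)$, and the second
is zero in $\mathcal{Q}$. Two applications of lemma \ref{ltri} show that
$M_{s}\rightarrow M_{t}$ is zero in $\mathcal{Q}$.

The colimit of $M$ is now a sequential colimit of pseudo-perfect modules. These
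are the compact objects of $A^{\diamond}$, and we conclude by proposition
\ref{pdual}. \hfill $\Box$ \\

\subsection{Construction of the dg-algebra}

We fix an integer $a\geq 1$. The case $a=1$ suffices for theorem \ref{ti2}, and
larger values of $a$ give examples in which the ranks grow more slowly.

Let $F$ be the graded vector space with
$$F^{-1}=k^{a}, \qquad F^{0}=k^{2a+1}, \qquad F^{1}=k^{a}.$$
We write $End^{j}(F)$ for its endomorphisms of degree $j$. Let $B_{a}$ be the
free graded algebra on the entries of a generic element
$$\delta\in \bigl(End^{1}(F)\oplus End^{2}(F)\bigr)\otimes B_{a}$$
of total degree $1$. We give it the differential determined by
$$d\delta+\delta^{2}=0.$$
Up to signs, $B_{a}$ is generated by the entries of a $(2a+1)\times a$ matrix
$x$ and an $a\times (2a+1)$ matrix $y$, both closed of degree $0$, and of an
$a\times a$ matrix $z$ of degree $-1$ with $dz=yx$.

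For a $B_{a}$-dg-module $M$, let $F_{\delta}(M)$ be $F\otimes M$ with the
differential $d+\delta$. It is the totalization of
$$\xymatrix{M^{a} \ar[r]^-{x} & M^{2a+1} \ar[r]^-{y} & M^{a}}$$
formed with the homotopy $z$.

\begin{df}\label{dA}
The dg-algebra $A_{a}$ is obtained from $B_{a}$ by freely adjoining the entries
of a generic element $h\in End(F)\otimes A_{a}$ of total degree $-1$, with
differential determined by
$$dh+\delta h+h\delta=1.$$
\end{df}

The relation $d^{2}h=0$ follows from $d\delta+\delta^{2}=0$. The differential
of the component of $h$ in $End^{j}(F)$ involves only $\delta$ and the
components of $h$ in $End^{i}(F)$ for $i<j$. Hence $A_{a}$ is a finite cell
dg-algebra, and in particular it is smooth.

\begin{lem}\label{lnone}
Let $K$ be a field extension of $k$. An $A_{a}\otimes K$-dg-module whose total
cohomology is finite dimensional over $K$ is acyclic.
\end{lem}

\textit{Proof:} Let $M$ be such a module, and let $n=dim_{K}H^{*}(M)$. The
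element $h$ is a contracting homotopy of $F_{\delta}(M)$. There is thus an
exact triangle $M^{a}\rightarrow M^{2a+1}\rightarrow M^{a}$ of complexes of
$K$-vector spaces. It gives $(2a+1)n\leq 2an$, and so $n=0$. \hfill $\Box$ \\

The next lemma allows us to produce diagrams of $A_{a}$-dg-modules without
choosing contracting homotopies. Its proof is the filtration argument of
\cite{dr}.

\begin{lem}\label{llift}
Let $M$ be a $B_{a}$-dg-module such that $F_{\delta}(M)$ is acyclic. Then the
natural map $M\rightarrow A_{a}\otimes_{B_{a}}M$ is a quasi-isomorphism.
\end{lem}

\textit{Proof:} We filter $A_{a}$ by the number of entries of $h$ occurring in
a monomial. The associated graded is the tensor algebra over $B_{a}$ of the
bimodule $P$ which is free on these entries, with differential given by
$dh+\delta h+h\delta=0$. Separating the row index of $h$ from its column index,
we obtain an isomorphism of dg-bimodules
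$$P\simeq F_{\delta}(B_{a})^{\vee}\otimes_{k}F_{\delta}(B_{a})[1].$$
Here $F_{\delta}(B_{a})$ is a right $B_{a}$-dg-module, and
$F_{\delta}(B_{a})^{\vee}$ is the dual left dg-module.

The filtration is split as a filtration of graded bimodules. It therefore
induces an exhaustive increasing filtration of $A_{a}\otimes_{B_{a}}M$, with
graded pieces $P^{\otimes_{B_{a}}i}\otimes_{B_{a}}M$ for $i\geq 0$. The piece
for $i=0$ is $M$. For $i\geq 1$, the piece is the tensor product over $k$ of
some complex with
$$F_{\delta}(B_{a})\otimes_{B_{a}}M=F_{\delta}(M),$$
and is thus acyclic. \hfill $\Box$ \\

\subsection{A self-similar tame diagram}

Let $I$ be the ordered set of rational numbers in $(0,1)$, which is isomorphic
to $\mathbb{Q}$. In this paragraph we work in the abelian category of functors
from $I$ to $k$-vector spaces.

\begin{prop}\label{pV}
There exists a functor $V:I\rightarrow Vect_{k}$ with the following properties.
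\begin{enumerate}
\item There is an exact sequence of functors
$$0\longrightarrow V^{a}\longrightarrow V^{2a+1}\longrightarrow
V^{a}\longrightarrow 0.$$
\item For $s<t$, the rank of $V_{s}\rightarrow V_{t}$ is at most
$(a+1)(t-s)^{-\alpha}$, where $\alpha=\log_{2}(1+1/a)$.
\item The constant functor $k$ is a direct summand of $V$.
\end{enumerate}
\end{prop}

\textit{Proof:} For an interval $J=[p,q)\subset [0,1)$, let $k_{J}$ be the
functor equal to $k$ on $J\cap I$ and to $0$ elsewhere, whose transition maps
inside $J$ are the identity. For $p<c<q$ there is an exact sequence
$$0\longrightarrow k_{[c,q)}\longrightarrow k_{[p,q)}\longrightarrow
k_{[p,c)}\longrightarrow 0.$$
For $j\geq 0$ we take the sum over the dyadic intervals of level $j$,
$$D_{j}:=\bigoplus_{0\leq i<2^{j}}k_{[i2^{-j},(i+1)2^{-j})}.$$
For $j\geq 1$ we write $D_{j}=L_{j}\oplus R_{j}$, where $L_{j}$ collects the
terms with $i$ even and $R_{j}$ those with $i$ odd. Cutting every interval of
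level $j$ at its midpoint gives an exact sequence
$$0\longrightarrow R_{j+1}\longrightarrow D_{j}\longrightarrow
L_{j+1}\longrightarrow 0.$$
We add a copy of $L_{j+1}$ to its first two terms, and a copy of $R_{j+1}$ to
its last two terms, with identity maps between the copies. The result is an
exact sequence
$$S_{j}: \qquad 0\longrightarrow D_{j+1}\longrightarrow D_{j}\oplus D_{j+1}
\longrightarrow D_{j+1}\longrightarrow 0.$$
We also have the split sequences
$$T_{j}: \qquad 0\longrightarrow D_{j}\longrightarrow D_{j}\oplus D_{j}
\longrightarrow D_{j}\longrightarrow 0.$$

Define integers by $c_{-1}=0$, $n_{0}=c_{0}=1$, and for $j\geq 1$
$$n_{j}:=\lceil c_{j-1}/a\rceil, \qquad c_{j}:=c_{j-1}+n_{j}.$$
Thus $c_{j}=n_{0}+\dots+n_{j}$ and $an_{j}\geq c_{j-1}$ for all $j\geq 0$. We
set
$$V:=\bigoplus_{j\geq 0}D_{j}^{n_{j}}.$$
Property $(3)$ holds because $D_{0}$ is the constant functor $k$.

For $(1)$, take the direct sum, over all $j\geq 0$, of $c_{j}$ copies of
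$S_{j}$ and of $an_{j}-c_{j-1}$ copies of $T_{j}$. This is an exact sequence.
In each of its two outer terms, $D_{j}$ has multiplicity
$$c_{j-1}+(an_{j}-c_{j-1})=an_{j}.$$
In its middle term, $D_{j}$ has multiplicity
$$c_{j}+c_{j-1}+2(an_{j}-c_{j-1})=(2a+1)n_{j}.$$
The three terms are therefore $V^{a}$, $V^{2a+1}$ and $V^{a}$.

For $(2)$, the map $(D_{j})_{s}\rightarrow (D_{j})_{t}$ has rank at most one,
and it is zero if $2^{-j}\leq t-s$. Hence the rank of $V_{s}\rightarrow V_{t}$
is at most $c_{l}$, where $l$ is the largest integer with $2^{-l}>t-s$. For
$j\geq 1$ the recursion gives $c_{j}+a\leq (1+1/a)(c_{j-1}+a)$, so that
$$c_{l}\leq (a+1)2^{l\alpha}\leq (a+1)(t-s)^{-\alpha}.$$
\hfill $\Box$ \\

We can now prove the main theorem.

\begin{thm}\label{tmain}
For every $a\geq 1$, the finite cell dg-algebra $A_{a}$ has no non-zero
pseudo-perfect module, and its dual $A_{a}^{\diamond}$ is non-zero. In
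particular $A_{a}^{\diamond}$ has no non-zero compact object and is not
compactly generated.
\end{thm}

\textit{Proof:} The first assertion is lemma \ref{lnone} for $K=k$.

Let $V$ be as in proposition \ref{pV}. The two maps of its exact sequence are
matrices $x$ and $y$ of endomorphisms of the functor $V$, and $yx=0$. Letting
$z$ act by zero turns $V$ into a functor from $I$ to $B_{a}$-dg-modules
concentrated in degree $0$. The exactness of the sequence says that
$F_{\delta}(V_{t})$ is acyclic for every $t$.

We put $M_{t}:=A_{a}\otimes_{B_{a}}V_{t}$. This is a strict functor from $I$ to
$A_{a}$-dg-modules, and by lemma \ref{llift} the natural maps
$V_{t}\rightarrow M_{t}$ are quasi-isomorphisms. The diagram $M$ is tame by
proposition \ref{pV} $(2)$. The cohomology of its colimit is $Colim_{t}V_{t}$,
which is non-zero by proposition \ref{pV} $(3)$. Hence $\N(A_{a})\neq 0$, and
the theorem follows from proposition \ref{pdual}. \hfill $\Box$ \\

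\begin{rmk}\label{rgrowth}
\emph{The exponent $\alpha$ tends to $0$ when $a$ tends to infinity. Thus no
bound $C(t-s)^{-\varepsilon}$ on the ranks of a tame diagram with non-zero
colimit, for a fixed $\varepsilon>0$, forces a dg-algebra of finite type to
have a non-zero pseudo-perfect module.}

\emph{On the other hand, some polynomial growth is unavoidable over $A_{a}$.
Let $r(s,t)$ denote the rank of $M_{s}\rightarrow M_{t}$ in a tame diagram
indexed by $I$. The exact triangles
$M_{t}^{a}\rightarrow M_{t}^{2a+1}\rightarrow M_{t}^{a}$ give, for $s<c<t$,}
$$(2a+1)\,r(s,t)\leq a\,r(s,c)+a\,r(c,t).$$
\emph{So after $j$ bisections of $[s,t]$, one of the sub-intervals has rank at
least $(1+\frac{1}{2a})^{j}r(s,t)$.}
\end{rmk}

\subsection{Some consequences}

In this paragraph $A$ denotes $A_{1}$. We first note that the objects of
$A^{\diamond}$ are not detected by families of pseudo-perfect modules either.

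\begin{cor}\label{cmod}
Let $R$ be a simplicial commutative $k$-algebra. Every $A\otimes R$-module which
is perfect over $R$ is zero. Consequently the moduli stack of pseudo-perfect
modules of \cite{tv} does not determine the dual of a dg-algebra of finite
type.
\end{cor}

\textit{Proof:} By lemma \ref{lnone}, the base change of such a module to any
residue field of $\pi_{0}(R)$ is zero. A perfect $R$-module with this property
is zero by Nakayama's lemma. Thus $A$ has the same moduli stack as the zero
dg-algebra, whose dual is zero. \hfill $\Box$ \\

\begin{cor}\label{clim}
Let $\mathcal{P}$ be defined by the following cartesian square in
$Cat^{dual}_{k}$
$$\xymatrix{
\mathcal{P} \ar[r] \ar[d] & Fun(\Delta^{1},D(k)) \ar[d] \\
D(k) \ar[r] & D(k)^{3},}$$
where the bottom functor sends $V$ to $(V,V^{3},V)$ and the right one sends
$f:X\rightarrow Y$ to $(X,Y,Cone(f))$. Then $\mathcal{P}$ is non-zero and has
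no non-zero compact object.
\end{cor}

\textit{Proof:} A compact object of $\mathcal{P}$ is a strongly continuous
functor $D(k)\rightarrow \mathcal{P}$. It is therefore a perfect complex $V$
together with an exact triangle $V\rightarrow V^{3}\rightarrow V$, and it is
zero by counting dimensions.

The functor $u:\N(A)\rightarrow D(k)$ is strongly continuous, by step $(3)$ of
the proof of proposition \ref{pdual}. Consider also
$$\N(A)\longrightarrow Fun(\Delta^{1},D(k)), \qquad
M\longmapsto (x:uM\rightarrow uM^{3}).$$
Its target is the derived category of the path algebra of a quiver, which is
smooth, and its composite with the forgetful functor is $u\oplus u^{3}$. It is
thus strongly continuous, by step $(4)$ of the same proof. Since
$F_{\delta}(M)$ is acyclic, $y$ and $z$ give a natural equivalence
$Cone(x)\simeq uM$. We obtain a functor $\N(A)\rightarrow \mathcal{P}$ whose
composite with the projection to $D(k)$ is $u$. This composite is non-zero by
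theorem \ref{tmain}, so $\mathcal{P}\neq 0$. \hfill $\Box$ \\

Finally, the example can be combined with any smooth dg-algebra, and it can be
made Calabi--Yau.

\begin{cor}\label{cmore}
\begin{enumerate}
\item Let $B$ be a smooth dg-algebra. Then $(A\otimes B)^{\diamond}$ has no
non-zero compact object, but its image under restriction of scalars generates
$B^{\diamond}$.
\item For every integer $n$ there is a smooth $n$-Calabi--Yau dg-algebra whose
dual is non-zero and has no non-zero compact object.
\end{enumerate}
\end{cor}

\textit{Proof:} Let $M$ be the tame diagram in the proof of theorem
\ref{tmain}. Restriction of scalars preserves tame diagrams, colimits and
pseudo-perfect modules.

$(1)$ A pseudo-perfect $A\otimes B$-dg-module is zero, as one sees by
restricting it to $A$. Let $N:I\rightarrow D(B)$ be a tame diagram. Then
$t\mapsto M_{t}\otimes N_{t}$ is a tame diagram over the smooth dg-algebra
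$A\otimes B$. Its restriction to $B$ is $t\mapsto V_{t}\otimes N_{t}$, which
contains $N$ as a direct summand by proposition \ref{pV} $(3)$. Every generator
of $\N(B)$ is therefore a direct summand of an object coming from
$\N(A\otimes B)$.

$(2)$ Let $\Pi$ be the $n$-Calabi--Yau completion of $A$, that is, the derived
tensor algebra over $A$ of its inverse dualizing bimodule shifted by $n-1$. It
is smooth and $n$-Calabi--Yau by \cite{ke2}, and there are morphisms of
dg-algebras $A\rightarrow \Pi\rightarrow A$. Restricting along the first shows
that every pseudo-perfect $\Pi$-dg-module is zero. Restricting $M$ along the
second shows that $\N(\Pi)\neq 0$. \hfill $\Box$ \\

\end{document}
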